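# Favourite distances in high dimensions: a short proof, and a correction in dimension seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Swanepoel's stability theorem for favourite distance digraphs in $\mathbb R^d$, $d\ge4$. It uses only linear algebra and Turán's theorem, treats all dimensions together, and gives polynomial bounds. We then deduce the structure of the extremal favourite distance and furthest neighbour digraphs. For $d\ne7$ we obtain Swanepoel's statements in full. For $d=7$ his stability theorem and his description of extremal furthest neighbour digraphs are false as stated. We give counterexamples and prove the corrected statements.

## 1. Introduction

Throughout, $d\ge4$, $p=\lfloor d/2\rfloor$ and $\theta=1-1/p\ge 1/2$. Let $S\subset\mathbb R^d$ have $n$ points, and let $r:S\to(0,\infty)$. Draw an arc $x\to y$ when $|x-y|=r(x)$, and let $e_r(S)$ be the number of arcs.

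Let $f_d(n)$ be the maximum of $e_r(S)$. Let $g_d(n)$ be the maximum when $r$ is the furthest distance $D(x)=\max_{y\in S}|x-y|$. Let $u_d(n)$ and $M_d(n)$ be the maximum numbers of unit distances and of diameters among $n$ points of $\mathbb R^d$. Clearly $f_d\ge 2u_d$ and $g_d\ge 2M_d$.

A *system* $(K_1,\dots,K_p)$ for the distance $1$ is a translate of one of the following.

* **Lenz system.** Take an orthogonal decomposition $\mathbb R^d=V_1\oplus\dots\oplus V_p$ with $\dim V_i=2$ for $i\ge2$. Let $K_i$ be the sphere in $V_i$ with centre $0$ and radius $\rho_i>0$, where $\rho_i^2+\rho_j^2=1$ for $i\neq j$. If $p\ge3$, all the radii equal $1/\sqrt2$.
* **Skew system (only for $d=7$).** Take an orthogonal decomposition $\mathbb R^7=V_1\oplus V_2\oplus V_3\oplus\mathbb Rw$, with $\dim V_i=2$ and $|w|=1$, and numbers $h_1<h_2<h_3$. Let $K_i$ be the circle in $h_iw+V_i$ with centre $h_iw$ and radius $\rho_i>0$, where $\rho_i^2+\rho_j^2+(h_i-h_j)^2=1$ for $i\ne j$. Equivalently,
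$$\rho_i^2=\tfrac12-(h_i-h_j)(h_i-h_k)\qquad\text{for }\{i,j,k\}=\{1,2,3\}.\tag{1}$$

In both cases, points on different members are at distance $1$. Scaling gives systems for any distance $c$. A *Lenz configuration* or *skew configuration* is a finite subset of $\bigcup K_i$ for a system of that type.

### Previous work

Avis, Erdős and Pach [1] and Erdős and Pach [6] proved that $f_d(n)=(\theta+o(1))n^2$. The main result of Swanepoel [9, Theorem C] asserts that a nearly extremal pair $(S,r)$ is, up to $o(n)$ points, a balanced Lenz configuration with $r$ constant. From it he deduces the structure of the extremal pairs [9, Theorem B].

His stability proof, the only one I know of, treats $d\ge6$, $d=5$ and $d=4$ separately. It uses the stability theorem for unit distances [8], which rests on Erdős–Simonovits stability. It also uses the Erdős–Stone theorem, upper bounds for $u_d$, $f_3$ and $f_5$, and forbidden subgraphs from [1]. His deduction of the extremal structure uses the description of extremal unit distance and diameter sets in every dimension, and the exact values of $u_4$ and $M_d$ [2, 8, 10].

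Skew systems appear in recent work of Clemen and Liu [3] on equilateral triangles in $\mathbb R^7$. I have not seen their consequences for [8, 9] recorded.

### Results

**Theorem 1 (stability).** *Let $0<\varepsilon\le1$, $\delta=\varepsilon^2/(16d^8)$ and $n\ge3\delta^{-(d+3)}$. Suppose that $e_r(S)>(\theta-\delta)n^2$. Then there are $c>0$, a system $(K_1,\dots,K_p)$ for the distance $c$, and a partition $S=S_0\cup S_1\cup\dots\cup S_p$ such that $|S_0|<\varepsilon n$ and, for $1\le i\le p$,*
$$S_i\subset K_i,\qquad r|_{S_i}\equiv c,\qquad \big||S_i|-n/p\big|<\varepsilon n .$$

**Theorem 2 (extremal structure).** *Let $n$ be sufficiently large in terms of $d$.*

1. *If $e_r(S)=f_d(n)$, then $r$ is a constant $c$ and $S$ is a Lenz configuration for the distance $c$, with one further possibility when $d=4$ and $8\mid n-1$. There, $S$ consists of the centre of a Lenz system with both radii $c/\sqrt2$, together with the vertices of $(n-1)/8$ squares inscribed in each circle; $r=c/\sqrt2$ at the centre and $r=c$ elsewhere.*
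2. *If $e_D(S)=g_d(n)$, then $D\equiv\operatorname{diam}S$. For this distance, $S$ is a Lenz configuration if $d\ne7$, and a skew configuration that is not a Lenz configuration if $d=7$.*

*Moreover, $f_d(n)=2u_d(n)$ and $g_d(n)=2M_d(n)$.*

The main novelty is the proof of Theorem 1, given completely in Section 2. It quotes only Turán's bound: a graph on $m$ vertices with no $(p+1)$-clique has at most $\theta m^2/2$ edges. The explicit constants are also new. Section 3 shows that the changes for $d=7$ are necessary.

Section 4 proves Theorem 2. Part 1 needs no further outside result, and neither does part 2 for $d\ne5$. For part 2 with $d=5$ we use, as [9] does, the solution of the diameter problem in $\mathbb R^5$.

## 2. Proof of Theorem 1

For $X\subset\mathbb R^d$, let $L(X)$ be the linear span of $X-X$. We use the following standard observation (compare [1, 4]).

> **(O)** If each point of $X$ is equidistant from the points of $Y$, then $L(X)\perp L(Y)$.

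It follows from the identity
$$2\langle x-x',y-y'\rangle=|x-y'|^2-|x-y|^2+|x'-y|^2-|x'-y'|^2 .$$

### Step 1. Cells

Put $\varphi(x)=(x,|x|^2,r(x)^2)\in\mathbb R^{d+2}$. The condition $x\to y$ reads
$$|x|^2-r(x)^2-2\langle x,y\rangle+|y|^2=0 .$$
So every out-neighbourhood and every in-neighbourhood is the preimage under $\varphi$ of a hyperplane.

Call $P\subset S$ a *cell* if each of these neighbourhoods either contains $P$ or meets it in at most $\delta|P|$ points. (This is a variant of the good sets of Malliaris and Shelah [7].)

Every nonempty $X\subset S$ contains a cell of size at least $\delta^{d+2}|X|$. Indeed, if $X$ is not a cell, intersect it with an offending neighbourhood. This keeps more than a $\delta$-fraction of $X$ and lowers the affine dimension of $\varphi(X)$, so it can be repeated at most $d+2$ times.

Remove cells from $S$ in this way until at most $\delta n$ points remain. From now on, "cell" means one of the removed cells. Each has at least $\delta^{d+3}n\ge3$ points.

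For cells $P,Q$, possibly equal, write $P\to Q$ if $x\to y$ for all $x\in P$ and $y\in Q$. If this fails, there are at most $2\delta|P||Q|$ arcs from $P$ to $Q$. To see this, take $y\in Q$ whose in-neighbourhood does not contain $P$. At most $\delta|P|$ points of $P$ send an arc to $y$, and each of the others sends at most $\delta|Q|$ arcs to $Q$.

Keep only the arcs belonging to pairs $P\to Q$. We discard at most $2\delta n^2$ arcs within and between cells, and at most $2\delta n^2$ arcs at the remaining points. So more than $(\theta-5\delta)n^2$ arcs are kept.

### Step 2. Turán's bound

Let $A$ be the union of the non-collinear cells, and put $a=|A|$ and $b=n-a$. A sphere contains no three collinear points, so every kept arc ends in $A$.

Define graphs $G\subset H$ on $A$. A pair is an edge of $H$ if at least one arc between its points is kept, and an edge of $G$ if both are. The vertices of a clique of $H$ lie in distinct cells $P$. By (O), the spaces $L(P)$ are pairwise orthogonal, and each has dimension at least $2$. Hence $H$ has no $(p+1)$-clique, and $e(G)\le e(H)\le\theta a^2/2$. Since $2\theta\ge1$,
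$$(\theta-5\delta)n^2<e(G)+e(H)+ab\le e(G)+\tfrac12\theta a^2+2\theta ab .$$
Put $s=\lceil\sqrt{10\delta}\,n\rceil$, so that $s\le4\sqrt\delta\,n=\varepsilon n/d^4$. Substituting $n=a+b$ gives
$$\theta b^2+\big(\tfrac12\theta a^2-e(G)\big)<5\delta n^2\le\tfrac12s^2.\tag{2}$$
Both terms on the left are nonnegative. In particular, $b<s$.

From now on, adjacency refers to $G$. Fewer than $s$ vertices have degree below $\theta a-s$. Otherwise, deleting $s$ of them and applying Turán's bound would give
$$e(G)\le\tfrac12\theta(a-s)^2+s(\theta a-s)\le\tfrac12\theta a^2-\tfrac12s^2,$$
contrary to (2). Let $W$ be the set of the other vertices of $G$. Then $|W|>n-2s$, and each vertex of $W$ is non-adjacent to at most $n/p+s$ vertices of $W$, counting itself.

### Step 3. The classes

Any $p-1$ or fewer vertices of $W$ have at least
$$n-2s-(p-1)(n/p+s)=n/p-(p+1)s>0$$
common neighbours in $W$. So we can greedily choose a clique $x_1,\dots,x_p$ in $W$. Let $W_i$ be the set of common neighbours in $W$ of the $x_j$ with $j\ne i$. As there is no $(p+1)$-clique, the sets $W_i$ are independent and pairwise disjoint. Therefore
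$$n/p-(p+1)s\le|W_i|\le n/p+s,$$
and each vertex of $W_i$ has at most $(p+2)s$ non-neighbours in $W\setminus W_i$. Adjacent vertices have the same value of $r$, so $r$ is a constant $c$ on $\bigcup W_i$.

Choose $Y_j\subset W_j$ with $|Y_j|\le d+3$ such that $\varphi(Y_j)$ and $\varphi(W_j)$ have the same affine hull. Let $S_i$ consist of the vertices of $W_i$ adjacent to all of $\bigcup_{j\ne i}Y_j$. An out-neighbourhood that contains $Y_j$ contains $W_j$, since it is the preimage of a hyperplane. Hence *all distances between different sets $S_i$ equal $c$*. Also,
$$|S_i|\ge\frac np-\big(p+1+(p-1)(d+3)(p+2)\big)s>\frac np-d^3s\ge\frac np-\frac{\varepsilon n}d\ge3 .$$
With $|S_i|\le n/p+s$, this gives all the size bounds in Theorem 1, where $S_0=S\setminus(S_1\cup\dots\cup S_p)$.

### Step 4. The geometry

After scaling to $c=1$, the following lemma completes the proof. For odd $d\ge7$ the same classification appears in [3].

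**Lemma 3.** *Let $X_1,\dots,X_p\subset\mathbb R^d$ each have at least three points, and suppose that all distances between different sets equal $1$. Then, after relabelling, $X_i\subset K_i$ for some system $(K_1,\dots,K_p)$.*

*Proof.* Each $X_i$ lies on a sphere in its affine hull, with centre $o_i$ and radius $\rho_i$, say. The spaces $L_i=L(X_i)$ have dimension at least $2$, and are pairwise orthogonal by (O).

For $j\ne i$, every point of $X_j$ is equidistant from $X_i$, so it lies in $o_i+L_i^\perp$. Hence so does $o_j$. It follows that all differences of centres lie in $N=(L_1+\dots+L_p)^\perp$, and that
$$\rho_i^2+\rho_j^2+|o_i-o_j|^2=1\qquad(i\neq j).$$

If $N=0$, we have a Lenz system. Otherwise $d$ is odd, each $L_i$ is a plane, and $N=\mathbb Rw$ for a unit vector $w$. Translate so that $o_i=h_iw$.

Suppose that $p-1$ of the $h_i$ coincide, say $h_2=\dots=h_p=0$. Then $X_1$ lies on the sphere of radius $(\rho_1^2+h_1^2)^{1/2}$ about $0$ in $L_1+N$, and we again have a Lenz system.

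This supposition always holds for $p=2$. If it fails for $p=3$, we have a skew system. For $p\ge4$, apply (O) to $X_i\cup X_j$ and $X_k\cup X_l$ to get $(h_i-h_j)(h_k-h_l)=0$ for distinct $i,j,k,l$. So if, say, $h_1\ne h_2$, then $h_3=\dots=h_p$. This common value is $h_1$ or $h_2$, because $(h_1-h_3)(h_2-h_4)=0$. Thus the supposition holds. ∎

## 3. Dimension seven is an exception

By (1), the middle circle of a skew system has radius greater than $1/\sqrt2$. A Lenz configuration for the distance $1$ in $\mathbb R^7$ lies on a sphere of radius $1/\sqrt2$. It therefore contains at most two points of that circle.

For example, take $(h_1,h_2,h_3)=(-\frac14,0,\frac14)$ and $(\rho_1^2,\rho_2^2,\rho_3^2)=(\frac38,\frac9{16},\frac38)$. Put $n/3$ points on each circle and let $r\equiv1$. Then $e_r(S)\ge\frac23n^2$, but at least $n/3-2$ points must be deleted to leave a Lenz configuration for the distance $1$.

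So [9, Theorem C] and [8, Theorem 5] fail for $d=7$. By Theorem 2, so do [9, Theorem B(2)] and the diameter case of [8, Theorem 1]. We will also see that
$$M_7(n)=\tfrac13n^2+\tfrac23n+O(1),\tag{3}$$
whereas [8, Corollary 3] has linear term $n/3$.

## 4. Proof of Theorem 2

The replacement arguments below adapt those of [8], and the collinearity argument in Step 4 comes from [9].

Fix $d$ and let $n\to\infty$. Write $u(X)$ for the number of unit distances in $X$. Write $t_p(n)=\theta n^2/2-O(1)$ for the number of edges of the balanced complete $p$-partite graph. The *degree* of a point is the number of arcs at it, and two points are *joined* if there is an arc between them.

### Elementary facts

**(a)** A sphere contains either all of a given circle or at most two of its points. Hence $m$ points on a circle span at most $m$ unit distances.

**(b)** A finite set of diameter at most $1$ on a circle of radius at least $1/\sqrt2$ has all central angles at most $90^\circ$. So it lies on a circular arc of diameter at most $1$, and spans at most one unit distance.

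**(c)** A set of $m$ points of diameter at most $1$ on a $2$-sphere of radius $1/\sqrt2$ spans at most $m$ unit distances.

The classical planar argument proves this. With the centre as origin, all inner products are nonnegative, and unit distance means orthogonality. If $x$ has three neighbours, one of them, $y$, is a positive combination of the other two. A neighbour of $y$ is then orthogonal to both, so it equals $x$. Delete $y$ and use induction. If no point has three neighbours, the bound is clear.

**(d)** In a system, $K_i$ is exactly the set of points at distance $1$ from all points of the other members.

Indeed, such a point has no component in $V_j$ for $j\ne i$. In the Lenz case its norm is then $\rho_i$. In the skew case it is $v+hw$ with $v\in V_i$, and the two equations $|v|^2+(h-h_j)^2+\rho_j^2=1$ determine $h$ and $|v|$.

### Constructions

Placing equally many points, up to rounding, on short arcs of the members of a Lenz system gives $M_d(n)\ge t_p(n)$. We need three refinements.

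**(E1)** *For $d\in\{4,7\}$, $M_d(n)\ge t_p(n)+\theta n-O(1)$.*

Take an odd $m=n/p+O(1)$. The regular $m$-gon of diameter $1$ has $m$ diameters and circumradius $\rho<1/\sqrt2$. For $d=4$, use it on one circle of a Lenz system. For $d=7$, use it on both outer circles of the skew system with heights $-h,0,h$, where $2h^2=\frac12-\rho^2$. Put the other points on a short arc of the remaining circle.

**(E2)** *For odd $d$, $M_d(n)\ge t_p(n-1)+n-1+p=t_p(n)+n/p+O(1)$.*

As in [8], distribute $n-1$ points evenly over $p$ orthogonal concentric quarter circles of radius $1/\sqrt2$, using all their endpoints. Add a point on the remaining axis at distance $1/\sqrt2$ from the centre.

**(E3)** *For odd $d$, $u_d(n)\ge t_p(n)+\Omega(n^{4/3})$.*

This is the construction of [5, 6], with Elekes's grid. Take the $3q^3$ vectors $(a,b,1)$ and $(\alpha,-1,\beta)$ with positive integers $a,\alpha\le q$, $\beta\le q^2$ and $b\le2q^2$. They have distinct directions and form $q^4$ orthogonal pairs, given by $b=a\alpha+\beta$. Take $q$ maximal with $3q^3\le n/p$, scale the vectors to length $1/\sqrt2$, and extend them to a balanced Lenz configuration.

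### Set-up

We maximise $e_r(S)$ in three problems:

* **(F)** with no restriction;
* **(D)** subject to $|x-y|\le r(x)$ for all $x,y\in S$;
* **(U)** subject to $r\equiv1$.

The maxima are $f_d(n)$, $g_d(n)$ and $2u_d(n)$. For (D), this is because lowering $r$ to $D$ loses no arcs. Steps 1–3 treat (F) and (D) for $d\ne5$, and (U) for $d=5$. Step 4 treats (F) and (D) for $d=5$.

Let $(S,r)$ be extremal. Apply Theorem 1 with $\varepsilon\to0$ slowly, scale so that $c=1$, and translate the system to the position in its definition. Then $|S_0|=o(n)$ and $|S_i|=n/p+o(n)$ for $i\ge1$.

### Step 1. Every degree is large

We can add a new point $z$ on some $K_i$, with $r(z)=1$, without violating the restriction. This needs proof only in (D).

Since $d\ne5$, some $K_i$ is a circle of radius at least $1/\sqrt2$. By (b), $S_i$ divides a circular arc of diameter at most $1$ into $|S_i|-1$ gaps. For $y\in S_0$, the set
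$$\{z\in K_i:|y-z|>\min(1,r(y))\}$$
is connected and avoids $S_i$, so it meets at most one gap. As $|S_0|=o(n)$, some gap meets none of these sets. Choose $z$ there.

Replacing any point of $S$ by $z$ cannot increase the number of arcs. So every point of $S$ has degree at least $2\theta n-o(n)$. Points with different values of $r$ share at most one arc. We conclude:

* **(i)** If $r(x)=1$, then $x$ is at distance $1$ from all but at most $n/p+o(n)$ points.
* **(ii)** If $r(x)\ne1$, then $p=2$ and $x$ is joined to all but $o(n)$ points.

### Step 2. All the $K_i$ are circles

This covers even $d$ and skew systems. By (i) and (a), a point with $r(x)=1$ is at distance $1$ from all points of $p-1$ of the circles. By (d), it lies on the remaining one. So if $r\equiv1$, then $S$ lies on the system.

Suppose that $r(x)\ne1$. By (ii), $d=4$ and $x$ is joined to five points of each $S_i$. Three of the five are equidistant from $x$, so $x\perp V_i$. Hence $x=0$. Since $\rho_i<1$, all arcs at $x$ are outgoing, so $r(x)=\rho_1=\rho_2=1/\sqrt2$. All other points have $r=1$ and lie on the circles. With $n_i=|S\cap K_i|$, the degree of $x$ is $n_1+n_2=n-1$.

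In (D), fact (b) gives $e_r(S)\le n-1+2(n_1n_2+2)\le n^2/2+4$. This contradicts (E1).

In (F), replace $x$ by a new point $z\in K_1$ with $r(z)=1$. Its degree is $2n_2$, plus $2$ for each point of $S\cap K_1$ at distance $1$ from it. This is at most $n_1+n_2$, and the same holds with the circles exchanged. So $n_1=n_2$, and each $S\cap K_i$ is invariant under quarter turns. This is the exceptional configuration of Theorem 2. The replacement loses no arcs, so $f_4(n)=2u_4(n)$ in this case too.

### Step 3. Lenz systems in odd dimension

Here $r\equiv1$, by (ii) or by the definition of (U). We claim that all of $S$ lies on some system, with $n/p+o(n)$ points on each member.

Suppose that $x\in S$ lies on no $K_i$. By (d) and (a), it has at most two neighbours on some circle $K_j$ with $j\ge2$. By (i), it is at distance $1$ from all points of the other circles, and from all but $o(n)$ points of $S_1$. Since $x\notin K_j$, its unit sphere does not contain $K_1$. So all but $o(n)$ points of $S_1$ lie on a circle $C_1\subset K_1$. Put $C_i=K_i$ for $i\ge2$.

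Let $\Sigma_i$ be the set of points at distance $1$ from all of $\bigcup_{j\ne i}C_j$. By (O), $\Sigma_i$ lies on a $2$-sphere. By (i) and (a), $S\subset\bigcup\Sigma_i$.

Call a point of $S$ an *apex* if it is at distance $1$ from all of $\bigcup C_j$. The apexes are collinear by (O) and lie on a sphere, so there are at most two. Every other point of $S$ lies in exactly one $\Sigma_i$.

Let $B_i$ be the set of non-apex points of $S$ in $\Sigma_i\setminus C_i$, and put $b_i=|B_i|=o(n)$. A point $y\in B_i$ has at most two neighbours on $C_i$. It has no neighbour $z\in B_j$ with $j\ne i$. Otherwise $C_i\cup\{y\}$, $C_j\cup\{z\}$ and the other circles would give, by (O), orthogonal spaces of total dimension $2p+2>d$.

If at most one $B_i$ is nonempty, put the apexes in that class (in any class if all are empty). Lemma 3 then proves the claim. Otherwise, relabel so that $b_1\ge b_2\ge\dots\ge b_p$, with $b_2>0$. We derive a contradiction.

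*Problems (F) and (U).* The set $B_2$ lies in a $3$-dimensional space, so it has no five pairwise equidistant points. By Turán's bound, some $y\in B_2$ has at most $3b_2/4$ neighbours in $B_2$. Moving $y$ to a free point of $C_2$ loses at most $3b_2/4+2$ unit distances and gains at least $b_1$. Hence $b_1\le8$.

There are at most $n$ unit distances within the circles and at most $2n$ at apexes. So $u(S)\le t_p(n)+3n+O(1)$, contradicting (E3).

*Problem (D).* Here $p\ge3$. Apply Lemma 3 to the circles twice, once with $B_1$ added to $C_1$ and once with $B_2$ added to $C_2$. This shows that all the $C_i$ are concentric, of radius $1/\sqrt2$. So each $\Sigma_i$ is a $2$-sphere of radius $1/\sqrt2$. Two apexes would be at distance $\sqrt2$, so there is at most one. By (b) and (c),
$$u(S)\le t_p(n)+\sum_i(1+3b_i)=t_p(n)+o(n)$$
if there is no apex, and
$$u(S)\le t_p(n-1)-b_1b_2+\sum_i|S\cap\Sigma_i|<t_p(n-1)+n-1+p$$
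if there is one. Both contradict (E2). The claim follows.

*The type of system when $d=7$.* By Steps 2 and 3, $S$ lies on a system, with $n_i=n/3+o(n)$ points on its members.

In (F), a skew system would give $u(S)\le t_3(n)+n$, contradicting (E3). So $S$ is a Lenz configuration.

In (D), a Lenz system would give $u(S)\le t_3(n)+n/3+o(n)$ by (b) and (c), contradicting (E1). So the system is skew, and by Section 3, $S$ is not a Lenz configuration. By (a) and (b),
$$u(S)\le\sum_{i<j}n_in_j+n_1+n_3+1\le\tfrac13n^2+\tfrac23n+O(1).$$
Together with (E1), this proves (3).

### Step 4. Dimension five

For (D) only, we quote the following result.

> **Diameters in $\mathbb R^5$** [8, Theorem 1 and Corollary 3]. For large $m$, $M_5(m)=\lfloor m^2/4\rfloor+m$, and every set attaining this is a Lenz configuration.

The treatment of $\mathbb R^5$ in [8] allows for non-concentric circles, and Section 3 does not affect it.

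Let $\mu=u_5$ in (F) and $\mu=M_5$ in (D). For large $m$,
$$2\mu(m+1)-2\mu(m)\ge m+1.\tag{4}$$

For $M_5$ this follows from the formula. For $u_5$, take an extremal set of $m$ points. By Step 3 it is a Lenz configuration, with $m_1>0$ points on the sphere and $m_2$ on the circle. The sphere has radius greater than $1/2$, since otherwise $u_5(m)\le m^2/4+m$, contrary to (E3). So a suitable new point on the sphere adds at least $m_2+1$ unit distances. A new point on the circle adds at least $m_1$. Averaging gives (4).

Let $T=\{x\in S:r(x)\ne1\}$ and $k=|T|=o(n)$, and suppose that $k\ge1$. Let $T'$ consist of the points of $T$ joined to all but at most $n/10$ points of $S\setminus T$.

Each $x\in T'$ is joined to five points of $S_2$, so $x\in V_1$ as in Step 2. If $x\ne0$, the points of $S_1$ joined to $x$ lie in two planes of $V_1$ perpendicular to $x$. So if $x,x'\in T'$ were linearly independent, at most eight points of $S_1$ would be joined to both. But at least $|S_1|-n/5$ are. Hence $T'$ is collinear. Within $T'$, each point has at most two out-neighbours and each extreme point has at most one, so $T'$ spans at most $2k-2$ arcs.

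A point of $T'$ shares at most $n-k$ arcs with $S\setminus T$. A point of $T\setminus T'$ has degree at most $n-k-n/10+2k\le n-k$. Also, $S\setminus T$ spans at most $2\mu(n-k)$ arcs; in (D), note that its diameter is $1$. Therefore
$$2\mu(n)\le e_r(S)\le2\mu(n-k)+k(n-k)+2k-2 .$$
On the other hand, summing (4) gives
$$2\mu(n)-2\mu(n-k)\ge k(n-k)+k(k+1)/2 .$$
Hence $k^2-3k+4\le0$, which is impossible.

So $r\equiv1$, and $S$ is extremal for unit distances in (F) and for diameters in (D). It is a Lenz configuration by Step 3 or by the quoted result, respectively.

In every dimension we have found extremal pairs for (F) and (D) with $r$ constant. Hence $f_d(n)=2u_d(n)$ and $g_d(n)=2M_d(n)$. ∎

**Remark.** The exceptional configuration in $\mathbb R^4$ is indeed extremal. It has $2(\lfloor n^2/4\rfloor+n-1)$ arcs, and $u_4(n)=\lfloor n^2/4\rfloor+n-1$ for odd $n\ge5$ by [2, 10].
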